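\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pr}{\textnormal{BPCC}}
\newcommand{\bpr}{\textnormal{BPR}}
\newcommand{\opt}{\textnormal{\textsc{opt}}}

\begin{document}

\title{AFPTAS results for bin packing with cardinality constraints and with
rejection: A short proof without windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Epstein and Levin proved that {\it bin packing with cardinality constraints}
and {\it bin packing with rejection} have asymptotic fully polynomial time
approximation schemes (AFPTAS). We give one short proof of both results, which
also allows the two features to occur together. It consists of linear grouping
and two explicitly written linear programs, and its only outside tool is
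polynomial time linear programming. It needs no windows, no column generation,
no knapsack subroutine and no rounding of penalties. The additive term is
exponential in $1/\eps$, as it is in the original schemes, and it is smaller
than theirs. An appendix, on which this proof does not depend, lowers the
additive term to $O(1/\eps^2)$.
\end{abstract}

\section{Introduction}
Bin packing asks for a partition of a set of items $I=\{1,\ldots,n\}$, with
rational sizes $s_i\in[0,1]$, into as few bins as possible, where the sizes in
a bin may add up to at most 1. We are concerned with two of its variants.

A disk or a processor may limit the number of objects that it holds, however
small they are. In {\sc bin packing with cardinality constraints} (\pr), which
goes back to Krause, Shen and Schwetman \cite{KSS75}, the input therefore
includes an integer $k\geq1$, and no bin may receive more than $k$ items.

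It may also be cheaper to turn a request down than to serve it. In {\sc bin
packing with rejection} (\bpr), due to D\'osa and He \cite{DH06}, item $i$ may
be left unpacked at a penalty $r_i>0$. A solution pays 1 for each bin, and
pays the penalties of the items that it rejects.

We work with the {\it combined problem}, whose input has both a bound $k$ and
penalties. Infinite penalties give \pr, and $k=n$ gives \bpr. We write \opt\
for the optimal cost of the input, and $\opt(J)$ for that of another instance
$J$. As in \cite{EL10}, an {\it asymptotic polynomial time approximation
scheme} (APTAS) finds, for each fixed $\eps>0$ and in polynomial time, a
solution of cost at most $(1+\eps)\opt+c(\eps)$, where $c(\eps)$ does not
depend on the input. It is an AFPTAS if its running time is bounded by one
polynomial in the input size and $1/\eps$.

\medskip
\noindent{\bf Previous results. \ }
For classic bin packing, Fernandez de la Vega and Lueker \cite{FL81} gave an
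APTAS, and Karmarkar and Karp \cite{KK82} gave an AFPTAS. An APTAS for \pr\ was
found by Caprara, Kellerer and Pferschy \cite{CKP03}, and one for \bpr\ by
Epstein \cite{Eps10} (see also \cite{BCH08}). These two schemes enumerate
packings of the large items, and add the small items by a linear program. The
enumeration makes the exponent of the running time depend on $\eps$.

Epstein and Levin \cite{EL10} obtained an AFPTAS for each of the two problems,
and theirs is the work closest to ours. They round the space left by the large
items of a bin to one of polynomially many {\it windows}, and solve the
resulting linear program by column generation. They then reduce the set of
windows in use, distribute the small items, and repair the overfull bins.
There are three schemes, whose guarantees (in the arXiv version) are
\[
\begin{array}{ll}
(1+2\eps)\opt+\eps^{-3}+1 & \mbox{for \pr\ with } k\leq\eps^{-2},\\[2pt]
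(1+10\eps)\opt+5\eps^{-3}+5(\eps^{-3}+1)^{1/\eps}+2
 & \mbox{for \pr\ with } k>\eps^{-2},\\[2pt]
(1+10\eps)\opt+4\eps^{-5}+4(\eps^{-5}+1)^{1/\eps}+1 & \mbox{for \bpr.}
\end{array}
\]

Later work reached sharper or more general results with further tools. Jansen,
Maack and Rau \cite{JMR19} refined the window method for a scheduling problem
that contains \pr, with an additive term polynomial in $1/\eps$. Rothvo{\ss}
\cite{Rot12} used discrepancy theory to obtain a randomized algorithm for \bpr\
of cost $\opt+O(\log^2\opt)$. Eisenbrand et al.\ \cite{EKRS11} bounded the
additive integrality gap of \pr\ by $O(\log k\log n)$. Doron-Arad, Kulik and
Shachnai \cite{DKS22} extended the AFPTAS for \pr\ to partition matroids.

\medskip
In this paper we prove the two results of \cite{EL10} by a single scheme for
the combined problem, of cost at most
\[
(1+4\eps)\opt+2(\eps^{-2}+1)^{1/\eps}+3 .
\]
Section \ref{methods} explains the ideas and their origins, and Section
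\ref{scheme} contains the entire proof.

The scheme is designed for a short analysis and not for practical use: it
returns a trivial packing whenever the additive term covers the cost of doing
so. Some authors require the additive term of an AFPTAS to be polynomial in
$1/\eps$ (see the discussion in \cite{Rot12}), which \cite{EL10} guarantees
only for \pr\ with $k\leq\eps^{-2}$. Appendix \ref{poly} shows that our lemmas,
together with a knapsack subroutine, meet this stricter requirement for the
whole combined problem.

\section{Methods}\label{methods}
The proof rests on three observations.

The first is that the additive term pays for writing the linear program down.
After linear grouping, the number of configurations of large items is at most
some $N$ that depends only on $\eps$. Windows and column generation serve to
keep $N$ out of the running time, yet such an $N$ already appears in the
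additive terms of \cite{EL10}. If $n\leq N$, we can afford one bin per item. If
$n>N$, there are fewer configurations than items, so we can list them all and
let each keep its exact free space. This kind of case distinction is folklore
in parameterized complexity; see \cite{LL12} for the relations between
efficient and asymptotic schemes. It does not help the enumeration schemes of
\cite{CKP03,Eps10}, whose exponent depends on $\eps$. We apply it to the linear
program of \cite{EL10}, with configurations in the role of windows. Variables
that assign small items to configurations are also used in scheduling, for
example in \cite{JL23}.

The second is that a bin imposes only two constraints on its small items, so a
basic assignment of the small items to $m$ bins splits at most $2m$ of them.
This is the counting argument of Lenstra, Shmoys and Tardos \cite{LST90}, and
small items are packed by such linear programs in \cite{CK04,CKP03,Eps10}. We
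define an item to be small when it can be disposed of at a cost of $\eps$,
either by rejecting it or by letting it share a new bin. The split items are
then cheap by definition, for all penalties and all $k$. Since free space is
never rounded up, no bin overflows and nothing has to be repaired.

The third is that linear grouping \cite{FL81} can ignore the penalties. In
\cite{Eps10,EL10} the penalties are rounded, and every penalty class is grouped
separately. We group once, by size, and carry out the shifting argument inside
the set of items that an optimal solution accepts. The rejected set then does
not change at all. This is close in spirit to the subset oblivious analysis of
Bansal, Caprara and Sviridenko \cite{BCS09}.

We use the following standard facts \cite{Sch86}. If a rational linear program
in non-negative variables has an optimal solution, then an optimal basic
solution can be computed in time polynomial in the length of the program. The
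number of positive variables in a basic solution is at most the number of
constraints other than non-negativity.

\section{An AFPTAS for \pr\ and \bpr}\label{scheme}
Let $\eps=1/q$ for an integer $q\geq2$. We may assume that $r_i\leq1$ for all
$i$. Indeed, we can lower every larger penalty to 1, and if such an item is
rejected in the end, pack it alone at the same cost.

Call item $i$ {\it small} if $r_i\leq\eps$ or $\max\{s_i,1/k\}\leq\eps$, and
{\it large} otherwise. Let $S$ and $L$ be the sets of small and large items.

\begin{lemma}\label{basic}
(a) Any $t$ small items can be rejected or packed into new bins at a total cost
of at most $\eps t+1$.
(b) A feasible bin has fewer than $q$ large items, and $|L|\leq q\cdot\opt$.
\end{lemma}
\begin{proof}
(a) Reject the items of penalty at most $\eps$. If any items remain, then their
sizes are at most $1/q$ and $k\geq q$, so they can be packed $q$ to a bin.

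(b) Either $k<q$, or every large item has size above $1/q$. This gives the
first claim. The second follows from it, since rejecting a large item costs
more than $1/q$.
\end{proof}

Sort $L$ by non-increasing size, and cut the list into classes
$L_1,\ldots,L_d$ of $g=\lceil|L|/q^2\rceil$ consecutive items, where the last
class may be shorter (if $L=\emptyset$, let $d=0$). Then $d\leq q^2$, and
$g\leq\eps\opt+1$ by Lemma \ref{basic}(b). Let $h_j$ be the largest size in
$L_j$. The instance $I'$ is obtained by raising the size of each item of $L_j$
to $h_j$, for every $j$. Nothing else is changed.

\begin{lemma}\label{group}
$\opt(I')\leq(1+\eps)\opt+1$.
\end{lemma}
\begin{proof}
Let $a_1,a_2,\ldots$ be the large items that an optimal solution packs, in the
order of the sorted list. Item $a_{t+g}$ is at least $g$ positions after $a_t$
in that list, so it lies in a later class, and its raised size is at most the
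original size of $a_t$. Take all these items out of their bins, put each
$a_{t+g}$ where $a_t$ was, and give a new bin to each $a_t$ with $t\leq g$.
This is a solution for $I'$ with the same rejected items and at most $g$
additional bins.
\end{proof}

A {\it configuration} is a vector $C=(C_1,\ldots,C_d)$ of non-negative integers
such that
\[
|C|:=\sum_j C_j\leq\min\{k,q-1\}\qquad\mbox{and}\qquad
s(C):=\sum_j C_jh_j\leq1 .
\]
It describes a bin with $C_j$ places for items of $L_j$. Let $\C$ be the set of
configurations, including the zero vector. Every configuration is obtained by
choosing a class, or none, for each of $q$ positions, so
\[
|\C|\leq N:=(q^2+1)^q .
\]

In the following linear program, denoted by (P), $x_C$ counts the bins with
configuration $C$, $y_{i,C}$ is the fraction of the small item $i$ that goes to
these bins, and $z_i$ is the rejected fraction of item $i$.
\begin{align}
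\min\quad & \sum_{C\in\C}x_C+\sum_{i\in I}r_iz_i \nonumber\\
\mbox{s.t.}\quad
& \sum_{C\in\C}C_jx_C+\sum_{i\in L_j}z_i\geq|L_j|
   && j=1,\ldots,d \label{c1}\\
& \sum_{C\in\C}y_{i,C}+z_i=1 && \forall i\in S \label{c2}\\
& \sum_{i\in S}s_iy_{i,C}\leq(1-s(C))\,x_C && \forall C\in\C \label{c3}\\
& \sum_{i\in S}y_{i,C}\leq(k-|C|)\,x_C && \forall C\in\C \label{c4}\\
& x\geq0,\quad y\geq0,\quad 0\leq z\leq1. \nonumber
\end{align}
By Lemma \ref{basic}(b), the large items in any feasible bin of $I'$ form a
configuration. Thus every solution for $I'$ gives a solution of (P) of the same
cost, and the optimal value of (P) is at most $\opt(I')$. The next lemma goes
in the other direction.

\begin{lemma}\label{round}
Let $(x,y,z)$ be a feasible solution of (P) of value $V$, in which $x$ has at
most $M$ positive components. A solution for the original input, of cost at
most $(1+2\eps)(V+M)+1$, can be found in time polynomial in the input size, in
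$V$, and in the length of the list of non-zero components of $(x,y,z)$.
\end{lemma}
\begin{proof}
Open $\lceil x_C\rceil$ bins with configuration $C$, for every $C$. Number
these bins $1,\ldots,m$, and let $C^b$ be the configuration of bin $b$. We have
$m\leq\sum_Cx_C+M$.

{\it Large items.} If the bins have at least $|L_j|$ places for $L_j$, pack the
whole class in these places. If they are $t>0$ places short, reject the $t$
items of $L_j$ with the lowest penalties, and pack the others. In this case
$\sum_{i\in L_j}z_i\geq t$ by (\ref{c1}). As $0\leq z_i\leq1$, the $t$ lowest
penalties add up to at most $\sum_{i\in L_j}r_iz_i$.

{\it Small items.} Consider the problem of minimizing $\sum_{i\in S}r_iw_i$
over $u,w\geq0$, subject to
\[
\sum_{b=1}^m u_{i,b}+w_i=1\quad(i\in S),\qquad
\sum_{i\in S}s_iu_{i,b}\leq1-s(C^b),\quad
\sum_{i\in S}u_{i,b}\leq k-|C^b|\quad(1\leq b\leq m).
\]
By (\ref{c2})--(\ref{c4}), setting $w_i=z_i$ and
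$u_{i,b}=y_{i,C^b}/\lceil x_{C^b}\rceil$ gives a feasible solution (note that
(\ref{c4}) forces $y_{i,C}=0$ when $x_C=0$). Compute an optimal basic solution.
Its value is at most $\sum_{i\in S}r_iz_i$, and it has at most $|S|+2m$
positive variables. Each variable belongs to one item, and each item has a
positive variable. Hence at most $2m$ items have more than one, and we dispose
of these by Lemma \ref{basic}(a). Every other small item has a variable equal
to 1. We pack it in bin $b$ if $u_{i,b}=1$, and reject it if $w_i=1$. By its
two constraints, each bin then has total size at most 1 and at most $k$ items.

The total cost is at most
$m+\sum_{i\in I}r_iz_i+2\eps m+1\leq(1+2\eps)(V+M)+1$.
\end{proof}

We can now state the scheme.
\begin{quote}
If $n\leq N$, pack every item in a bin of its own. Otherwise, list $\C$, solve
(P) optimally, and apply Lemma \ref{round} with $M=N$.
\end{quote}
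In the first case the cost is at most $N$. In the second case, by Lemmas
\ref{group} and \ref{round} and since $\eps\leq\frac12$, it is at most
\[
(1+2\eps)\bigl((1+\eps)\opt+1+N\bigr)+1\leq(1+4\eps)\opt+2N+3 .
\]

As for the running time, $N$ has $O(q\log q)$ bits, so it can be computed and
compared with $n$ in time polynomial in $q$ and the input size. If $n>N$, we
list $\C$ by going over fewer than $n$ candidates. The program (P) then has
$O(n^2)$ variables, $O(n)$ constraints other than non-negativity, coefficients
of polynomial length, and optimal value at most $n$. It is therefore solved and
rounded in time bounded by a polynomial in the input size that does not depend
on $\eps$. For a desired ratio of $1+\delta$, take
$q=\max\{2,\lceil4/\delta\rceil\}$. This proves our main result.

\begin{theorem}\label{main}
The combined problem, and in particular each of \pr\ and \bpr, admits an
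AFPTAS. For every integer $1/\eps\geq2$, the scheme returns a solution of cost
at most $(1+4\eps)\opt+2(\eps^{-2}+1)^{1/\eps}+3$.
\end{theorem}

{\small
\begin{thebibliography}{99}

\bibitem{BCS09} N.~Bansal, A.~Caprara, and M.~Sviridenko. A new approximation
method for set covering problems, with applications to multidimensional bin
packing. {\it SIAM Journal on Computing}, 39(4), 2009.

\bibitem{BCH08} W.~Bein, J.~R. Correa, and X.~Han. A fast asymptotic
approximation scheme for bin packing with rejection. {\it Theoretical Computer
Science}, 393, 2008.

\bibitem{CKP03} A.~Caprara, H.~Kellerer, and U.~Pferschy. Approximation schemes
for ordered vector packing problems. {\it Naval Research Logistics}, 50(1),
2003.

\bibitem{CKPP00} A.~Caprara, H.~Kellerer, U.~Pferschy, and D.~Pisinger.
Approximation algorithms for knapsack problems with cardinality constraints.
{\it European Journal of Operational Research}, 123(2), 2000.

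\bibitem{CK04} C.~Chekuri and S.~Khanna. On multidimensional packing problems.
{\it SIAM Journal on Computing}, 33(4), 2004.

\bibitem{DKS22} I.~Doron-Arad, A.~Kulik, and H.~Shachnai. Bin packing with
partition matroid can be approximated within $o(OPT)$ bins. arXiv:2212.01025,
2022.

\bibitem{DH06} G.~D\'osa and Y.~He. Bin packing problems with rejection
penalties and their dual problems. {\it Information and Computation}, 204(5),
2006.

\bibitem{EKRS11} F.~Eisenbrand, N.~Kakimura, T.~Rothvo{\ss}, and L.~Sanit\`a.
Set covering with ordered replacement: Additive and multiplicative gaps. In
{\it Proc.\ IPCO}, 2011. arXiv:1012.3295.

\bibitem{Eps10} L.~Epstein. Bin packing with rejection revisited.
{\it Algorithmica}, 56(4), 2010.

\bibitem{EL10} L.~Epstein and A.~Levin. AFPTAS results for common variants of
bin packing: A new method for handling the small items. {\it SIAM Journal on
Optimization}, 20(6), 2010. arXiv:0906.5050.

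\bibitem{FL81} W.~Fernandez de la Vega and G.~S. Lueker. Bin packing can be
solved within $1+\eps$ in linear time. {\it Combinatorica}, 1(4), 1981.

\bibitem{JMR19} K.~Jansen, M.~Maack, and M.~Rau. Approximation schemes for
machine scheduling with resource (in-)dependent processing times. {\it ACM
Transactions on Algorithms}, 15(3), 2019.

\bibitem{JL23} G.~Jaykrishnan and A.~Levin. Scheduling with cardinality
dependent unavailability periods. arXiv:2306.10904, 2023.

\bibitem{KK82} N.~Karmarkar and R.~M. Karp. An efficient approximation scheme
for the one-dimensional bin-packing problem. In {\it Proc.\ FOCS}, 1982.

\bibitem{KSS75} K.~L. Krause, V.~Y. Shen, and H.~D. Schwetman. Analysis of
several task-scheduling algorithms for a model of multiprogramming computer
systems. {\it Journal of the ACM}, 22(4), 1975.

\bibitem{LL12} E.~J. van Leeuwen and J.~van Leeuwen. Structure of
polynomial-time approximation. {\it Theory of Computing Systems}, 50(4), 2012.
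Also Technical Report UU-CS-2009-034, Utrecht University.

\bibitem{LST90} J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos. Approximation
algorithms for scheduling unrelated parallel machines. {\it Mathematical
Programming}, 46, 1990.

\bibitem{PST95} S.~A. Plotkin, D.~B. Shmoys, and \'E.~Tardos. Fast
approximation algorithms for fractional packing and covering problems.
{\it Mathematics of Operations Research}, 20(2), 1995.

\bibitem{Rot12} T.~Rothvo{\ss}. The entropy rounding method in approximation
algorithms. In {\it Proc.\ SODA}, 2012. arXiv:1104.4597.

\bibitem{Sch86} A.~Schrijver. {\it Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem{You95} N.~E. Young. Randomized rounding without solving the linear
program. In {\it Proc.\ SODA}, 1995.

\end{thebibliography}
}

\appendix
\section{An AFPTAS with a polynomial additive term}\label{poly}
This appendix is not needed for Theorem \ref{main}. We keep the notation of
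Section \ref{scheme}, and find a solution of (P) that uses $O(q^2)$
configurations, without listing $\C$. Lemma \ref{round} then applies unchanged.
The first step is the multiplicative weights method for fractional covering
\cite{PST95,You95}. The second step groups bins by their free space, following
the grouping of windows in \cite{JMR19}.

We use one more published result, the approximation scheme for knapsack with a
cardinality constraint \cite{CKPP00}. Given items with rational sizes and
positive rational weights, it finds a set of at most $k$ items, of total size
at most 1, whose weight is at least $1-\eps$ times the maximum over all such
sets. Its running time is polynomial in its input size and $1/\eps$.

An {\it option} is either a non-empty set of items that forms a feasible bin of
$I'$, at cost 1, or a single rejected item $i$, at cost $r_i$. Let
$T=q^2\lceil\log_2(n+1)\rceil$ and $V_0=(1+6\eps)\opt(I')+1$.

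\begin{lemma}\label{cover}
In time polynomial in the input size and $q$, one can find a list of options,
of total cost at most $TV_0$, in which every item occurs exactly $T$ times.
\end{lemma}
\begin{proof}
Start with an empty list. An item that has occurred $t$ times has weight
$(1-\eps)^t$ if $t<T$, and weight 0 if $t=T$. While the total weight $\Phi$ is
positive, append an option that contains only items of positive weight, and
whose ratio of weight to cost is at least $1-\eps$ times the best ratio. To
find one, run the knapsack scheme on the items of positive weight, and compare
its output with the rejections. There are at most $nT$ steps, and each weight
has $O(T\log q)$ bits.

An optimal solution for $I'$ covers all items by options, so the best ratio is
at least $\Phi/\opt(I')$. A step of cost $c$ therefore lowers $\Phi$ by at
least $\eps(1-\eps)c\,\Phi/\opt(I')$. Let $D$ be the cost of all steps but the
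last. Just before the last step,
\[
(1-\eps)^T\leq\Phi\leq n\exp\bigl(-\eps(1-\eps)D/\opt(I')\bigr).
\]
We have $\ln n\leq\eps^2T$, and $-\ln(1-\eps)\leq\eps+\eps^2$ for
$\eps\leq\frac12$. Hence
\[
D\leq\frac{1+2\eps}{1-\eps}\,T\cdot\opt(I')\leq(1+6\eps)\,T\cdot\opt(I').
\]
The last step costs at most 1.
\end{proof}

\begin{lemma}\label{sparse}
In time polynomial in the input size and $q$, one can find a feasible solution
of (P), of value at most $(1+\eps)V_0+1$, in which $x$ has at most $2q^2+q+1$
positive components.
\end{lemma}
\begin{proof}
Take the list of Lemma \ref{cover}, and let $z_i$ be the number of rejections
of item $i$ divided by $T$. Number the bins of the list $1,\ldots,p$, and let
$C^b$ be the configuration of bin $b$. If $p=0$, take $x=0$ and $y=0$.
Otherwise, split the bins into at most $q$ sequences according to $|C^b|$, and
sort each sequence by non-decreasing $s(C^b)$. The small items of any bin then
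fit, in size and in number, beside the large items of any earlier bin of the
same sequence. Cut each sequence into {\it blocks} of $\ell=\lceil p/q^2\rceil$
bins, where its last block may be shorter. There are at most $q^2+q$ blocks.

The system in the variables $\lambda_1,\ldots,\lambda_p\geq0$ given by
\[
\sum_{b\in B}\lambda_b=\frac{|B|}{T}\quad\mbox{for every block }B,\qquad
\sum_{b=1}^pC^b_j\lambda_b+\sum_{i\in L_j}z_i=|L_j|\quad\mbox{for every }j
\]
is satisfied by $\lambda_b=1/T$. Compute a basic solution $\lambda$, which has
at most $2q^2+q$ positive components. Starting from $x=0$ and $y=0$, make the
following additions for every bin $b$, where $B$ denotes the block of $b$.
\begin{enumerate}
\item Add $\lambda_b$ to $x_{C^b}$. If $B$ is followed by a block $B^+$ in its
sequence, add $\lambda_b/\ell$ to $y_{i,C^b}$ for every occurrence of a small
item $i$ in a bin of $B^+$.
\item If $B$ is the first block of its sequence, add $1/T$ to $x_{\mathbf 0}$,
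and to $y_{i,\mathbf 0}$ for every small item $i$ in $b$. Here $\mathbf 0$ is
the zero configuration.
\end{enumerate}

Constraints (\ref{c1}) hold by the choice of $\lambda$. Step 1 preserves
(\ref{c3}) and (\ref{c4}), because $B^+$ has at most $\ell$ bins and the small
items of each of them fit beside $C^b$. Step 2 preserves them because the small
items of $b$ fit in an empty bin. For (\ref{c2}), it suffices that every
occurrence of a small item $i$ in a bin contributes exactly $1/T$ to
$\sum_Cy_{i,C}$. In a first block this is due to step 2. Otherwise the
preceding block $B$ has exactly $\ell$ bins, and the contribution is
$\sum_{b\in B}\lambda_b/\ell=1/T$.

Step 1 and the rejections cost $p/T+\sum_ir_iz_i\leq V_0$. Step 2 uses one
more configuration, and costs at most $q\ell/T\leq(\eps p+q)/T\leq\eps V_0+1$.
\end{proof}

Apply Lemma \ref{round} to this solution. By Lemma \ref{group}, the resulting
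cost is at most
\[
(1+2\eps)\bigl((1+\eps)V_0+2q^2+q+2\bigr)+1=(1+O(\eps))\opt+O(q^2).
\]
Dividing $\eps$ by a suitable absolute constant gives the following.

\begin{theorem}
For the combined problem and every $\eps\in(0,1]$, a solution of cost at most
$(1+\eps)\opt+O(1/\eps^2)$ can be found deterministically in time polynomial in
the input size and $1/\eps$.
\end{theorem}

\end{document}
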